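\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\QQ{{\bf Q}}
\def\fg{\mathfrak g}
\def\fa{\mathfrak a}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\fm{\mathfrak m}
\def\cS{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{{\Large\bf Affine connections on almost homogeneous complex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $\fg$ be a complex Lie algebra acting on a complex manifold with a dense open orbit and preserving a holomorphic affine connection. Dumitrescu and McKay conjectured that $\fg$ then preserves a locally homogeneous holomorphic affine connection, and proved it for $\fg$ abelian. We show that the conjecture is false for every non-abelian $\fg$, and that it remains false for group actions on compact manifolds.\\
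We also construct, in each dimension $n\geq 5$, a compact manifold of algebraic dimension zero which has a holomorphic affine connection, but no locally homogeneous holomorphic rigid geometric structure.

\section{Introduction}

By the classification of Inoue, Kobayashi and Ochiai~\cite{IKO}, a compact complex surface with a holomorphic affine connection always has a flat torsion free one. In higher dimension the compact quotients of $SL(2,\CC)$ show that flatness must be replaced by the weaker property of local homogeneity.

This property often holds on a dense open set. According to Gromov~\cite{Gro,DG}, this is the case as soon as the local automorphisms of the connection have a dense orbit. According to Dumitrescu~\cite{D1,D3}, it is the case for every holomorphic affine connection on a compact manifold of algebraic dimension zero. The connection need not be locally homogeneous everywhere, but one may hope to replace it by another which is, without losing any of the given symmetries.

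Dumitrescu and McKay achieve this when the symmetries commute. They prove that {\it an abelian complex Lie algebra which acts with a dense open orbit and preserves a holomorphic affine connection also preserves a flat torsion free one} (\cite{DM}, theorem 2). This is the main step in their proof that a compact manifold of algebraic dimension zero with a holomorphic affine connection has infinite fundamental group (see~\cite{BDM} for the extension to Cartan geometries). Referring also to the work of Dumitrescu and Guillot on real analytic surfaces~\cite{DuG}, they state in section 2 of~\cite{DM} the following

\begin{conjecture}
Let $\fg$ be a finite dimensional complex Lie algebra acting holomorphically on a complex manifold $M$ with a dense open orbit. If $\fg$ preserves a holomorphic affine connection on $M$, then it preserves a locally homogeneous one.
\end{conjecture}

In this article we settle the conjecture for each Lie algebra. It turns out that the theorem of Dumitrescu and McKay extends to no other algebra than the abelian ones.

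\begin{theorem}\label{main}
Let $\fg$ be a non-abelian finite dimensional complex Lie algebra. There is a faithful holomorphic action of $\fg$, with a dense open orbit, on a simply connected complex manifold of dimension $\dim\fg$, such that:

i) $\fg$ preserves a torsion free holomorphic affine connection;

ii) $\fg$ preserves no locally homogeneous holomorphic affine connection, with or without torsion.
\end{theorem}

Together with theorem 2 of~\cite{DM}, this gives the

\begin{corollary}
The conjecture holds for all the actions of $\fg$ if and only if $\fg$ is abelian. It fails in every dimension $n\geq 2$.
\end{corollary}

The two-dimensional counterexamples are algebraic: they are actions of the affine group of the line on the Danielewski surfaces $y^kt=u(1-u)$, with $k\geq 2$.

The manifolds of theorem~\ref{main} are open. A different construction shows that compactness does not save the conjecture.

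\begin{theorem}\label{compact}
There is a compact complex manifold on which a connected complex Lie group acts with a dense open orbit, preserving a torsion free holomorphic affine connection, but no locally homogeneous holomorphic affine connection.
\end{theorem}

Finally we return to algebraic dimension zero, where the conjecture arose. The symmetries provided by~\cite{D1,D3} are then only locally defined. We show that local homogeneity may be out of reach even if one gives up these symmetries and changes the type of the geometric structure.

\begin{theorem}\label{zero}
For each $n\geq 5$ there is a compact complex manifold $M$ of dimension $n$ and of algebraic dimension zero, endowed with a torsion free holomorphic affine connection, with the following property. No finite unramified cover of $M$ admits a locally homogeneous holomorphic rigid geometric structure, or a holomorphic atlas modelled on a complex homogeneous space.
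\end{theorem}

By~\cite{IKO} there is no such surface; we leave the dimensions $3$ and $4$ open. In theorem~\ref{compact} we have not tried to minimize the dimension, which is $202$ in our example.

The article is organized as follows. Section~\ref{definitions} contains the definitions and two elementary lemmas. In section~\ref{lines} we prove theorem~\ref{main} for a class of algebras which includes the non-solvable and the nilpotent ones.

Section~\ref{surfaces} deals with the Danielewski surfaces and completes the proof of theorem~\ref{main}.

Theorem~\ref{compact} is proved in section~\ref{hopf} and theorem~\ref{zero} in section~\ref{algzero}.

\section{Definitions. Background}\label{definitions}

Manifolds are connected. Vector fields and connections are holomorphic, and Lie algebras are complex and finite dimensional.

An {\it action} of $\fg$ on $M$ is a morphism from $\fg$ to the Lie algebra of vector fields on $M$. The points where these fields do not span the tangent space form an analytic subset. An open orbit is therefore unique and dense.

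A {\it Killing field} of an affine connection $\nabla$ is a local vector field whose flow preserves $\nabla$. We shall use two classical facts. First, a Killing field on a connected open set is determined by its $1$-jet at any point. Secondly, if $M$ is simply connected, every germ of Killing field extends to $M$~\cite{Nomizu,Amores,Gro}. The global Killing fields thus form a Lie algebra of dimension at most $n^2+n$, where $n=\dim M$. We call it the {\it Killing algebra}. Every automorphism of $\nabla$ acts on it.

\begin{definition}
The connection $\nabla$ is locally homogeneous if, at each point, the germs of Killing fields span the tangent space.
\end{definition}

The same definition applies to the rigid geometric structures of Gromov~\cite{Gro,DG}. All we need about them is that their Killing fields again form a locally constant sheaf of finite dimensional spaces.

Our connections will be built from two sources. On a complex Lie group, the formula $\nabla_XY=\frac12[X,Y]$, for $X$ and $Y$ left invariant, defines the {\it canonical} torsion free connection. It is invariant under left translations, right translations and automorphisms. The second source is the following classical construction.

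\begin{lemma}\label{total}
Let $S$ be a manifold with an affine connection and let $\pi:E\to S$ be a vector bundle with a linear connection. The total space of $E$ has a torsion free affine connection which is preserved by every local bundle automorphism preserving the two given connections.
\end{lemma}

\begin{proof}
The horizontal distribution identifies $TE$ with $\pi^*TS\oplus\pi^*E$. Take the sum of the two pulled back connections and subtract half of its torsion. Each of these steps is natural.
\end{proof}

We shall detect eigenvalues in Killing algebras as follows.

\begin{lemma}\label{eigenvalue}
Let $\fk$ be a Lie algebra of vector fields spanning $T_oM$, and let $h\in\fk$ vanish at $o$. Let $y$ be a function near $o$ with $dy_o\neq0$ and $d(h\cdot y)_o=-c\,dy_o$. Then $\lambda(X)=(X\cdot y)(o)$ is a nonzero linear form on $\fk$, and $\lambda\circ\ad h=c\lambda$. In particular $c$ is an eigenvalue of $\ad h$ on $\fk$.
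\end{lemma}

\begin{proof}
Since $h(o)=0$, we have $([h,X]\cdot y)(o)=-(X\cdot(h\cdot y))(o)=c\lambda(X)$.
\end{proof}

\section{Line bundles over homogeneous spaces}\label{lines}

In this section the obstruction is local. We make an element of $\fg$ act on the normal bundle of a hypersurface with a weight which it has in no finite dimensional representation.

\begin{proposition}\label{local}
The conclusion of theorem~\ref{main} holds if $\fg$ contains an element $z\notin[\fg,z]$ whose eigenvalues in all finite dimensional representations of $\fg$ are integers.
\end{proposition}

\begin{proof}
Choose a linear form $\ell$ on $\fg$ with $\ell([\fg,z])=0$ and $\ell(z)=1$, and put $\fm=\ker\ell$. Let $G$ be a Lie group with Lie algebra $\fg$. Let $S\subset G$ be a small embedded ball of codimension one, passing through the identity and transverse to $z$. The map $(s,t)\mapsto s\exp(tz)$ identifies the product of $S$ and a disc with a neighborhood $U$ of the identity.

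In these coordinates the left invariant field $z$ is $\partial_t$. It preserves the left invariant form $\ell$, so $\ell=dt+\alpha$, with $\alpha$ a form on $S$. The right invariant field $X^R$ defined by $X\in\fg$ commutes with $\partial_t$, so
$$X^R=\bar X+f_X\,\partial_t,$$
where the field $\bar X$ and the function $f_X$ are defined on $S$. On $M=S\times\CC$, with coordinate $y$ on the second factor, we put
$$\hat X=-\bar X-\tfrac12f_X\,y\partial_y .$$
The substitution $y=e^{t/2}$ transforms $\hat X$ into $-X^R$. Hence $X\mapsto\hat X$ is a faithful action of $\fg$, with open orbit $S\times\CC^*$. As $X^R$ preserves $\ell$, this action preserves the linear connection on the line bundle $M\to S$ whose horizontal distribution is $dy+\frac12y\alpha=0$.

The fields $\bar X$ preserve an affine connection on $S$, namely Nomizu's canonical connection~\cite{Nomizu1}. We recall its definition. A field $Y$ on $S$ has a unique lift $\tilde Y$ to $U$ in the kernel of $\ell$. In the left invariant trivialization $\tilde Y$ is a map $F_Y:U\to\fm$, and the maps so obtained are exactly the solutions of $\partial_tF+[z,F]=0$. Since $\tilde Y_1$ commutes with $\partial_t$, the derivative $\tilde Y_1\cdot F_{Y_2}$ is again a solution. It defines the covariant derivative of $Y_2$ along $Y_1$. This construction is invariant under local left translations.

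Lemma~\ref{total} now gives a $\fg$-invariant torsion free connection on $M$.

Suppose that $\fg$ preserves a locally homogeneous connection, with Killing algebra $\fk$. At the identity we have $z^R=\partial_t$, that is $\bar z=0$ and $f_z=1$. So $\hat z$ vanishes at $o=(1,0)\in M$, and $d(\hat z\cdot y)_o=-\frac12dy_o$. By lemma~\ref{eigenvalue}, $z$ has the eigenvalue $\frac12$ in the finite dimensional representation $\fk$ of $\fg$. This contradicts the hypothesis.
\end{proof}

\begin{corollary}\label{first}
The conclusion of theorem~\ref{main} holds if $\fg$ is not solvable. It also holds if $\fg$ is solvable and some $z\in[\fg,\fg]$ satisfies $z\notin[\fg,z]$.
\end{corollary}

\begin{proof}
In the first case $\fg$ contains a copy of $sl(2,\CC)$, in which we take $z=\diag(1,-1)$. In every finite dimensional representation $z$ is diagonalizable with integer eigenvalues. In particular the kernel of $\ad z$, which contains $z$, meets its image only in $0$.

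In the second case Lie's theorem shows that $z$ is nilpotent in every finite dimensional representation.
\end{proof}

The simplest instance is the Heisenberg algebra spanned on $\CC^3$ by $\partial_{w_1}$, $\partial_{w_2}+w_1y\partial_y$ and $y\partial_y$.

\section{Danielewski surfaces}\label{surfaces}

The first algebra which escapes corollary~\ref{first} is the affine algebra $\fa$, with basis $e,h$ and bracket $[e,h]=e$.

Let $k\geq1$ be an integer. Glue two copies of $\CC^2$, with coordinates $(x_1,y)$ and $(x_2,y)$, along $\{y\neq0\}$ by the relation
$$x_1+x_2=y^{-k}.$$
The functions $y$, $u=y^kx_1=1-y^kx_2$ and $t=x_1(1-u)=x_2u$ identify the result with the smooth affine surface
$$W_k=\{y^kt=u(1-u)\}\subset\CC^3$$
of Danielewski~\cite{Dan,Fie}. It is simply connected by van Kampen's theorem. The vector fields
$$e=\partial_{x_1}=-\partial_{x_2},\qquad h=x_1\partial_{x_1}-\tfrac1k y\partial_y=x_2\partial_{x_2}-\tfrac1k y\partial_y,$$
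written successively in the two charts, define an action of $\fa$ with open orbit $\{y\neq0\}$.

In each chart these fields are affine, so they preserve a flat connection. The obstruction is thus global this time. Connections obtained by patching singular models along their locally homogeneous parts already appear, on real tori, in~\cite{DuG}. Uniqueness will be proved by showing that an invariant difference tensor vanishes, as is done for Inoue surfaces in~\cite{D2}.

\begin{proposition}\label{dan}
i) The algebra $\fa$ preserves exactly one affine connection on $W_k$. This connection is torsion free, and it is not locally homogeneous if $k\geq2$.

ii) No nonzero vector field on $W_k$ commutes with $\fa$.
\end{proposition}

\begin{proof}
The quadratic form $q=-y^{k+1}dx_1dx_2$ reads $k\,dx_jdy+y^{k+1}dx_j^2$ in the chart $(x_j,y)$. It is thus a holomorphic Riemannian metric on $W_k$. The field $e$ preserves $q$ and the flow of $h$ multiplies it by constants, so its Levi-Civita connection is $\fa$-invariant. The Gauss curvature is $2(1+\frac1k)y^{k-1}$. For $k\geq2$ the curvature tensor vanishes exactly on $\{y=0\}$, and the connection is not locally homogeneous.

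On the open orbit the forms $y^kdx_1$ and $y^kdx_2$ are $\fa$-invariant. Let $F_1,F_2$ be the dual frame. In the first chart,
$$F_1=y^{-k}\partial_{x_1}-\tfrac1ky\partial_y,\qquad F_2=-\tfrac1ky\partial_y,$$
and the second chart gives the same formulas with the indices exchanged. Invariant tensors have constant coefficients in this frame. Now $aF_1+bF_2$ has a pole of order $k$ in the first chart if $a\neq0$, and in the second chart if $b\neq0$. This proves (ii).

Let $T$ be the difference of two invariant connections. It is an invariant holomorphic section of $T^*W_k\otimes T^*W_k\otimes TW_k$. In the first chart $T(F_2,F_2)$ is divisible by $y^2$, so this constant combination of $F_1$ and $F_2$ is zero. In the same chart $T(F_1,F_2)$ and $T(F_2,F_1)$ have poles of order less than $k$, so they belong to $\CC F_2$. The second chart shows likewise that $T(F_1,F_1)=0$ and that $T(F_1,F_2)$ and $T(F_2,F_1)$ belong to $\CC F_1$. Hence $T=0$.
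\end{proof}

The remaining algebras will act on products $N\times W_k$. The invariant connection need no longer be unique there, and we shall use part (ii) of the proposition through the following lemma.

\begin{lemma}\label{derivation}
Let $\fk$ be a Lie algebra of vector fields on a simply connected manifold $M$, spanning every tangent space. Let $\delta$ be a derivation of $\fk$ which preserves the subalgebra $\fk_o$ of the fields vanishing at $o$. There is a vector field $V$ on $M$, vanishing at $o$, such that $[V,X]=\delta X$ for all $X\in\fk$.
\end{lemma}

\begin{proof}
The algebra $\CC\delta\ltimes\fk$ and its subalgebra $\CC\delta\ltimes\fk_o$ define a germ of homogeneous space. On this germ $\fk$ is transitive with isotropy $\fk_o$, so the germ is equivariantly isomorphic to $(M,o)$. This gives $V$ near $o$.

Consider a coordinate ball on which some $X_1,\dots,X_n\in\fk$ form a frame. There the equations $[V,X_j]=\delta X_j$ take the form $dV=PV+Q$, with $P$ and $Q$ holomorphic. Integrating this linear system along the rays issued from a point, we extend any germ of solution at this point to the whole ball. Thus $V$ continues along every path, and hence to $M$. The relations $[V,X]=\delta X$ persist by analyticity.
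\end{proof}

\begin{proposition}\label{product}
The conclusion of theorem~\ref{main} holds for every semidirect product $\fg=\fn\rtimes\fa$.
\end{proposition}

\begin{proof}
Let $N$ be the simply connected group with Lie algebra $\fn$. The algebra $\fg$ acts on $N$: the ideal $\fn$ by left translations, and $\fa$ by automorphisms. It also acts on $W_k$ through its quotient $\fa$. The diagonal action on $M=N\times W_k$ has the open orbit $N\times\{y\neq0\}$, of dimension $d=\dim\fg$, and is therefore faithful. It preserves the product of the canonical connection of $N$ and the connection of proposition~\ref{dan}.

Suppose that $\fg$ preserves a locally homogeneous connection on $M$, with Killing algebra $\fk$. We shall reach a contradiction for all but finitely many $k$.

Let $o$ be the point $(1,(x_1,y)=(0,0))$ of $M$, where $h$ vanishes. Let $\Sigma$ be the set of eigenvalues of $\ad h$ on $\fk$. It contains $0$ and $-1$, with eigenvectors $h$ and $e$. By lemma~\ref{eigenvalue} it contains $\frac1k$, and the form $\lambda(X)=(X\cdot y)(o)$ satisfies $\lambda\circ\ad h=\frac1k\lambda$.

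Call $\varphi:\Sigma\to\CC$ {\it additive} if $\varphi(a+b)=\varphi(a)+\varphi(b)$ whenever $a$, $b$ and $a+b$ are in $\Sigma$.

{\it For $k$ large, there is an additive map with $\varphi(-1)=0$ and $\varphi(\frac1k)=1$.}

Indeed, number the elements of $\Sigma$ starting with $-1$ and $\frac1k$. The additive maps form a subspace of $\CC^m$, with $m\leq d^2+d$, defined by equations of the type $\varphi_a+\varphi_b=\varphi_c$. This subspace belongs to a finite list which depends only on $d$. The same is then true of its projection onto the first two coordinates. That projection contains $(-1,\frac1k)$, because the inclusion $\Sigma\subset\CC$ is additive. For $k$ large the line through $(-1,\frac1k)$ is not in the list, so the projection is $\CC^2$. This proves the claim.

Let $\delta$ act by $\varphi(a)$ on the generalized eigenspace of $\ad h$ for the eigenvalue $a$. By additivity $\delta$ is a derivation of $\fk$, and $\delta h=\delta e=0$. Moreover $\delta$ is a polynomial in $\ad h$. It follows that $\delta$ preserves $\fk_o$ and that $\lambda\circ\delta=\varphi(\frac1k)\lambda=\lambda$.

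Let $V$ be the field given by lemma~\ref{derivation}. For $X\in\fk$ we have
$$(X\cdot y)(o)=\lambda([V,X])=-(X\cdot(V\cdot y))(o),$$
so $d(V\cdot y)_o=-dy_o$. In particular $V\cdot y$ does not vanish identically on $\{1\}\times W_k$.

Restrict $V$ to $\{1\}\times W_k$ and project it onto $TW_k$. We obtain a nonzero vector field on $W_k$. It commutes with $\fa$, because $V$ does and because $\fa$ fixes $1\in N$. This contradicts proposition~\ref{dan} (ii).
\end{proof}

We can now prove theorem~\ref{main}.

\begin{proof}
By corollary~\ref{first} we may assume that $\fg$ is solvable and that $z\in[\fg,z]$ for all $z\in[\fg,\fg]$. Since $[\fg,\fg]\neq0$, Lie's theorem provides an ideal $\mathfrak i$ of $\fg$ which has codimension one in $[\fg,\fg]$. Take $e\in[\fg,\fg]\setminus\mathfrak i$, and then $h$ with $[e,h]=e$.

These two elements span a copy of $\fa$. It embeds in $\fg/\mathfrak i$, because every nonzero ideal of $\fa$ contains $e$. Its image contains the derived algebra of $\fg/\mathfrak i$, so it is an ideal. As $\fa$ has trivial center and only inner derivations, $\fg/\mathfrak i$ is the direct sum of this ideal and its centralizer. If $\fn$ is the preimage of the centralizer, then $\fg=\fn\rtimes\fa$ and proposition~\ref{product} applies.
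\end{proof}

\section{Hopf bundles over a solvmanifold}\label{hopf}

In this section $k=13$. The manifold of theorem~\ref{compact} will fibre in Hopf manifolds over a parallelizable solvmanifold.

\medskip

{\it The base.} Let $\Delta=\diag(\Delta_1,\dots,\Delta_4)=\diag(1,-1,k,-k)$, and let $Z=\CC\ltimes\CC^4$ be the group with law
$$(t,n)(t',n')=(t+t',n+e^{t\Delta}n').$$
Put $\varepsilon=(3+\sqrt5)/2$. The two real embeddings of $\ZZ[\varepsilon]$ make it a lattice $\Lambda_0\subset\RR^2$, preserved by $\diag(\varepsilon,\varepsilon^{-1})$. Hence
$$\Lambda=(\ZZ\log\varepsilon+2\pi i\ZZ)\ltimes(\Lambda_0+i\Lambda_0)^2$$
is a cocompact lattice in $Z$.

\medskip

{\it The fibre.} Let $\mathcal T$ be the algebra of upper triangular matrices, with rows and columns indexed by $0,\dots,k$. Denote by $E_{pq}$ the elementary matrices. Put $J=\sum_pE_{p,p+1}$ and $D(t)=\diag(1,e^{-t},\dots,e^{-kt})$, so that $D(t)E_{pq}D(t)^{-1}=e^{(q-p)t}E_{pq}$. Consider the algebra
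$$H=\{(A,B)\in\mathcal T\times\mathcal T\ :\ A\mbox{ and }B\mbox{ have the same diagonal}\}$$
and its automorphisms
$$\sigma_t(A,B)=\big(D(t)AD(t)^{-1},\,D(kt)BD(kt)^{-1}\big).$$
It contains $J'=(J,0)$ and $J''=(0,J)$ and, for $p<q$, the elements $E'_{pq}=(E_{pq},0)$ and $E''_{pq}=(0,E_{pq})$.

\medskip

{\it The manifold and the group.} Let $\Omega=Z\times((H\oplus\CC)\setminus\{0\})$. It is simply connected. We write its points $(g,a,s)$, with $g=(t,n)$. An element $(\tau,m)\in Z$ with $e^\tau$ real acts on $\Omega$ by the biholomorphism
$$\gamma_{\tau,m}(g,a,s)=\big((\tau,m)g,\ \exp(m_1J'+\bar m_3J'')\,\sigma_\tau(a),\ s\big).$$
This is a group action, since $J'J''=J''J'=0$, $\sigma_\tau J'=e^\tau J'$ and $\sigma_\tau J''=e^{k\tau}J''$. Note the complex conjugation of $m_3$. Let $\Gamma$ be generated by $\Lambda$, acting in this way, and by $(g,a,s)\mapsto(g,2a,2s)$. Then $M=\Gamma\backslash\Omega$ is a compact manifold, fibred in Hopf manifolds over $\Lambda\backslash Z$.

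The transformations
$$(g,a,s)\mapsto(gg_0,\ a\,\sigma_t(c),\ s_0s),\qquad g_0\in Z,\quad c\in H^\times,\quad s_0\in\CC^*,$$
form a connected complex Lie group $G$. It commutes with $\Gamma$ and is transitive on $Z\times H^\times\times\CC^*$. So $G$ acts on $M$ with a dense open orbit. Theorem~\ref{compact} follows from the next two propositions.

\begin{proposition}
The group $G$ preserves a torsion free affine connection on $M$.
\end{proposition}

\begin{proof}
The same formulas define actions of $G$ and $\Gamma$ on the two trivial bundles $Z\times\mathcal T$, with fibre coordinates $A$ and $B$. On the first, consider the flat connections $\nabla^0$ and $\nabla^1$ whose parallel sections are respectively
$$A=e^{n_1J}D(t)\,C\,D(t)^{-1}\qquad\mbox{and}\qquad A=C\,D(t)^{-1},\qquad C\in\mathcal T.$$
On the second, consider the flat connection $\nabla^2$ with parallel sections $B=C\,D(kt)^{-1}$. These three spaces of sections are invariant under $G$ and $\Gamma$. For the first one, this uses the fact that $(t,n)\mapsto e^{n_1J}D(t)$ is a representation of $Z$.

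The three connections preserve the strictly upper triangular matrices. On the diagonal entry of index $l$ they induce respectively $d$, $d-l\,dt$ and $d-kl\,dt$. Therefore $(1-k)\nabla^0+k\nabla^1$ and $\nabla^2$ induce the same connection on the diagonal, and their direct sum preserves the subbundle $Z\times H$.

Add the trivial connection on $Z\times\CC$ and apply lemma~\ref{total}, with the canonical connection of $Z$. We get a torsion free connection on $\Omega$ which is invariant under $G$ and $\Gamma$.
\end{proof}

\begin{proposition}
The group $G$ preserves no locally homogeneous affine connection on $M$.
\end{proposition}

\begin{proof}
Suppose that it preserves one, and let $\fk$ be the Killing algebra of its pull back to $\Omega$. The groups $G$ and $\Gamma$ act on $\fk$. Put $o=(1,0,1)\in\Omega$.

The homotheties of $H$ form a subgroup $\CC^*$ of $G$, which splits $\fk$ into weight spaces. Let $\cS$ be the one whose weight is that of the constant vector fields on $H$. Expanding in powers of $a$, we see that the fields of $\cS$ are tangent to $H$ and independent of $a$. We regard them as holomorphic maps
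$$u:Z\times\CC^*\to H.$$
The fields of the other weights have no component along $H$ on $\{a=0\}$. By local homogeneity, the values $u(o)$, for $u\in\cS$, therefore span $H$. Moreover each $u\in\cS$ is determined by its $1$-jet at $o$. We show that these two properties are incompatible with the symmetries of $\cS$.

\medskip

{\it Operators on $\cS$.} Invariance under $G$ shows that $\cS$ is stable under $u\mapsto u\,\sigma_t(c)$ for $c\in H^\times$, and hence for all $c\in H$. It is also stable under the generators $\partial_t$ and $R_\alpha=e^{\Delta_\alpha t}\partial_{n_\alpha}$ of the right translations. Since $[\partial_t,R_\alpha]=\Delta_\alpha R_\alpha$, the $R_\alpha$ are nilpotent on $\cS$. So the elements of $\cS$ are polynomial in $n$.

Consequently, for $u\in\cS$, the transform
$$\gamma_{0,m}u=\exp(m_1J'+\bar m_3J'')\,u(t,n-m,s)$$
is a polynomial in $(m,\bar m)$. It belongs to $\cS$ when $m$ is in a lattice of $\CC^4$, hence for all $m$. Differentiating with respect to $m_1$ and $\bar m_3$, we find that $\cS$ is stable under
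$$L=\partial_{n_1}-J'\qquad\mbox{and}\qquad J'',$$
where $J'$ and $J''$ act by left multiplication.

\medskip

{\it Weights and exponents.} Let $\theta$ be the composition of $\gamma_{\log\varepsilon,0}$ with the right translation by $(-\log\varepsilon,0)$:
$$\theta(t,n,a,s)=(t,\ \varepsilon^\Delta n,\ \sigma_{\log\varepsilon}(a),\ s).$$
It fixes $o$, acts on $\cS$ and commutes with $\partial_t$. From now on {\it weight $w$} means eigenvalue $\varepsilon^w$ for $\theta$. The action of $\theta$ on $1$-jets at $o$ is diagonalizable, hence so is its action on $\cS$. The diagonal matrices have weight $0$, while $E'_{pq}$ and $E''_{pq}$ have weights $q-p$ and $k(q-p)$. Multiplication by $t$ or by $s-1$ does not change the weight, and multiplication by $n_\alpha$ subtracts $\Delta_\alpha$.

We say that $u\neq0$ has {\it exponent $\varphi$} if it is a generalized eigenvector of $\partial_t$ for the eigenvalue $\varphi$. Our operators shift weights and exponents as follows:
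$$\begin{array}{l|ccccc}
&R_1&L&J''&u\mapsto u\,\sigma_t(E'_{lk})&u\mapsto u\,\sigma_t(E''_{lk})\\ \hline
\mbox{weight}&1&1&k&k-l&k(k-l)\\
\mbox{exponent}&1&0&0&k-l&k(k-l)
\end{array}$$

Let $\cS'$ consist of the elements of $\cS$ of weight $k$ with values in the span of the $E'_{pk}$, $0\leq p<k$. Their $1$-jets at $o$ are combinations of
$$E'_{0k},\qquad tE'_{0k},\qquad(s-1)E'_{0k},\qquad n_2E'_{1k}.$$
So $\dim\cS'\leq4$. Let $\cS''$ consist of the elements of weight $k^2$ with values in $\CC E''_{0k}$. In the same way $\dim\cS''\leq3$. Both spaces are stable under $\partial_t$. Thus {\it at most four exponents occur in $\cS'$, and at most three in $\cS''$.}

\medskip

{\it Elements of $\cS'$ and $\cS''$.} Fix $l$ with $0\leq l<k$. The diagonal entry of index $l$ of $u(o)$ is a nonzero $\theta$-invariant linear form on $\cS$. It is therefore nonzero on some $u_l$ of weight $0$ which has an exponent, say $\varphi_l$.

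The map $u_l\,\sigma_t(E''_{lk})$ takes its values in the span of $E''_{0k},\dots,E''_{lk}$, and its component along $E''_{lk}$ is not zero. Applying $(J'')^l$, we obtain a nonzero element of $\cS''$, of exponent
$$\varphi''_l=\varphi_l+k(k-l).$$

Similarly $v=u_l\,\sigma_t(E'_{lk})$ satisfies $(J')^lv\neq0$. Now $J'=e^{-t}R_1-L$, and the operators $e^{-t}$, $R_1$ and $L$ commute. By the binomial formula, $R_1^{l-j}L^{j}v\neq0$ for some $j=j_l$ with $0\leq j_l\leq l$. This is an element of $\cS'$, of exponent
$$\varphi'_l=\varphi_l+k-j_l.$$

The index $l$ takes $13$ values, and the pair $(\varphi'_l,\varphi''_l)$ at most $12$. So two distinct indices $l$ and $p$ give the same pair. Then
$$k(l-p)=\varphi_l-\varphi_p=j_l-j_p,$$
which is impossible since $|j_l-j_p|<k$.
\end{proof}

\section{Manifolds of algebraic dimension zero}\label{algzero}

To prove theorem~\ref{zero} we take a compact quotient of the Heisenberg example of section~\ref{lines}, after adding some coordinates. Let $n\geq5$. We use on $\CC^n$ the coordinates
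$$(w,v,y,x)\in\CC^2\times\CC\times\CC\times\CC^{n-4},$$
and we now denote by $\Omega$ the simply connected open set $\{(y,x)\neq0\}$. We write $\omega(a,b)=a_1b_2-a_2b_1$.

\medskip

{\it Construction of $M$.} Let $P_j$ be the group of integer polynomials of degree at most $j$ in a variable $T$. The pairs $(a,r)\in P_1^2\times P_2$ form a group for the law
$$(a,r)(b,s)=(a+b,\ r+s+\omega(a,b)).$$
A direct computation shows that this group acts on $\CC^n$ by
$$\gamma_{a,r}:\quad\left\{\begin{array}{lcl}
w&\mapsto&w+a(i),\\
v&\mapsto&v+r'(i)+\omega(a',2w+a(i)),\\
y&\mapsto&y\,\exp\big(2\pi i\,[\,r(i)+\omega(a(i),w)\,]\big),\\
x&\mapsto&x.
\end{array}\right.$$
Here the prime is the derivative with respect to $T$, so that $a'\in\ZZ^2$. The kernel of the action consists of the pairs $(0,r)$ with $r$ constant. Let $\Gamma_0$ be its image.

The group $\Gamma_0$ acts on the space $\CC^3$ of the variables $(w,v)$ by affine maps, freely and properly. The quotient $Y$ is a principal bundle over the torus $B=(\CC/\ZZ[i])^2$, with fibre the elliptic curve $\CC/(\ZZ+2i\ZZ)$. The quotient $E=\Gamma_0\backslash\CC^n$ is a vector bundle over $Y$.

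Choose a hyperbolic matrix $A\in SL(2,\ZZ)$ and put
$$\Phi(w,v,y,x)=(Aw,\ v,\ \alpha y,\ \beta_1x_1,\dots,\beta_{n-4}x_{n-4}).$$
Since $\Phi\gamma_{a,r}\Phi^{-1}=\gamma_{Aa,r}$, the map $\Phi$ induces a bundle automorphism of $E$. We take $\alpha,\beta_l\in\CC^*$ so small that it divides some Hermitian norm by at least two, with the $\beta_l$ multiplicatively independent. The solvable group $\Gamma$ generated by $\Gamma_0$ and $\Phi$ then acts on $\Omega$ freely, properly and cocompactly. We put $M=\Gamma\backslash\Omega$.

The group $\Gamma$ preserves the standard flat connection of $\CC^3$. It also preserves the linear connection on the bundle $\CC^n\to\CC^3$ with horizontal distribution
$$dy=2\pi i\,\omega(w,dw)\,y,\qquad dx=0.$$
Lemma~\ref{total} thus provides a torsion free affine connection on $M$. It is locally homogeneous outside $\{yx_1\cdots x_{n-4}=0\}$, as is shown by the Killing fields
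$$\partial_{w_1}+2\pi i\,w_2y\partial_y,\quad\partial_{w_2}-2\pi i\,w_1y\partial_y,\quad y\partial_y,\quad\partial_v,\quad x_l\partial_{x_l}.$$

Call a nonzero meromorphic function on $\CC^n$ {\it semi-invariant} if each element of some finite index subgroup of $\Gamma$ multiplies it by a constant. Both remaining assertions of theorem~\ref{zero} come from the following lemma.

\begin{lemma}\label{semi}
If $f(w,v)\,y^j$ is semi-invariant, with $j\in\ZZ$, then $f$ has neither zeros nor poles, and $j=0$.
\end{lemma}

\begin{proof}
{\it Every hypersurface of $Y$ is a union of fibres of $Y\to B$.} The loop from $v$ to $v+1$ in a fibre represents $\gamma_{0,T}$. Its square is the commutator of $\gamma_{a,0}$ and $\gamma_{b,0}$, with $a=(T,0)$ and $b=(0,1)$. So this loop is zero in $H_1(Y,\QQ)$. It sweeps out the fibre under the circle action $v\mapsto v+2is$, $s\in\RR/\ZZ$, which is defined on all of $Y$. Hence the fibre is zero in $H_2(Y,\QQ)$. The line bundle of a hypersurface then has degree zero on the fibres, and the hypersurface contains every fibre which it meets.

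\medskip

{\it No curve of $B$ is invariant under $A$.} Let $\xi_1,\xi_2$ be linear coordinates on $\CC^2$ which diagonalize $A$. The matrix $A$ multiplies each form $i\,d\xi_l\wedge d\bar\xi_l$ by a positive constant different from $1$. Both forms would then have integral zero on an invariant curve, whereas their sum is a K\"ahler form.

\medskip

The set of zeros and poles of $f$ in $\CC^3$ has finitely many images under $\Gamma$. If it were not empty, their union would give a $\Phi$-invariant hypersurface of $Y$, and this has just been excluded. Thus $f=e^\varphi$, with $\varphi$ entire. For $\gamma_{a,r}$ in a finite index subgroup of $\Gamma_0$, the function
$$\varphi\circ\gamma_{a,r}-\varphi+2\pi ij\,\omega(a(i),w)$$
is constant. So $\partial_v\varphi$ descends to a finite cover of $Y$ and is a constant $c$. Writing $\varphi=cv+\psi(w)$, we find that
$$\psi(w+a(i))-\psi(w)+2c\,\omega(a',w)+2\pi ij\,\omega(a(i),w)$$
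does not depend on $w$. The second derivatives of $\psi$ are therefore periodic under a lattice, and the Hessian of $\psi$ is a constant symmetric bilinear form $Q$.

Take for $a$ a constant vector in a suitable finite index subgroup of $\ZZ^2$. Then $a'=0$, and we get $Q(a,w)=-2\pi ij\,\omega(a,w)$ for all $w$. These vectors $a$ span $\CC^2$, so $Q=-2\pi ij\,\omega$. As $Q$ is symmetric and $\omega$ is alternating, $j=0$.
\end{proof}

We now prove theorem~\ref{zero}.

\begin{proof}
Let $F$ be a nonzero meromorphic function on $\CC^n$. Divide it by $x_1^{m_1}$, where $m_1$ is its order along $\{x_1=0\}$, and restrict the quotient to this hyperplane. Repeat the operation with $x_2,\dots,x_{n-4}$ and finally with $y$. This defines the {\it leading term} $f(w,v)\,y^jx^m$ of $F$, with $f\neq0$. Each $\gamma\in\Gamma$ acts on $(w,v)$ separately, and multiplies $y$ and the $x_l$ by nowhere vanishing functions of $w$. Taking the leading term thus commutes with the action of $\Gamma$.

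\medskip

{\it The algebraic dimension of $M$ is zero.} A nonzero meromorphic function on $M$ lifts to $\Omega$. By Levi's extension theorem it extends to a $\Gamma$-invariant meromorphic function $F$ on $\CC^n$, since the complement of $\Omega$ has codimension $n-3\geq2$. The leading term $fy^jx^m$ of $F$ is invariant, so $fy^j$ is semi-invariant. By lemma~\ref{semi}, $j=0$ and $f$ is holomorphic. Being $\Gamma_0$-invariant, $f$ is a constant $c$. Invariance under $\Phi$ then gives $\beta^m=1$, whence $m=0$.

If $F-c$ were not zero, its leading term would have $(j,m)\neq0$. This contradicts what we have just proved for all invariant functions. So $F$ is constant.

\medskip

{\it There is no locally homogeneous structure.} Let $\Gamma'\subset\Gamma$ have finite index, and suppose that $\Gamma'\backslash\Omega$ carries one of the structures in the statement. There is then a finite dimensional $\Gamma'$-invariant space $\fk$ of vector fields on $\Omega$ which spans every tangent space. For a rigid structure this is the Killing algebra. For an atlas modelled on a homogeneous space, it is the pull back of the fundamental vector fields by the developing map.

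By Hartogs' theorem these fields extend to $\CC^n$. To $X\in\fk$ we associate the meromorphic function
$$F_X=\frac{(X\cdot y)(w,v,0,x)}{y}.$$
Since each $\gamma\in\Gamma'$ multiplies $y$ by a nowhere vanishing function of $w$, we have $F_{\gamma^*X}=F_X\circ\gamma$. The hyperplane $\{y=0\}$ meets $\Omega$, so the $F_X$ are not all zero. They thus form a nonzero finite dimensional representation of the solvable group $\Gamma'$.

Apply the Lie--Kolchin theorem to the identity component of the Zariski closure of the image of $\Gamma'$. It shows that some $F_X$ is semi-invariant. The leading term of this function has the form $f(w,v)\,y^{-1}x^m$, and $fy^{-1}$ is semi-invariant. This contradicts lemma~\ref{semi}.
\end{proof}

\noindent Keywords: holomorphic affine connections, almost homogeneous manifolds, local Killing fields, algebraic dimension.

\noindent Mathematics Subject Classification: 53B05, 53C56, 32M12, 32J18.

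\end{document}
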